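\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lD}{\underline{D}}
\numberwithin{equation}{section}

\begin{document}

\title[Rectifiable measures in doubling spaces]{Rectifiable measures in doubling spaces: sharp constructions and a Dini criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Badger recently showed that complete Ahlfors $q$-regular spaces with $q>m-1$ carry $m$-rectifiable, purely $(m-1)$-unrectifiable measures of all admissible Hausdorff and packing dimensions, doubling when the Hausdorff dimension is positive. We replace Ahlfors regularity by a necessary and sufficient hypothesis, and we include the endpoint $q=m-1$. The main tool is a new criterion: a measure on a complete separable metric space is $m$-rectifiable if $\int_0^1\mu(B(x,r))^{-1/m}\,dr<\infty$ almost everywhere. In doubling snowflake spaces this condition characterizes $m$-rectifiability. We deduce the optimal gauge in Badger's theorem: the bound $\mu(B(x,r))\leq r^m\log^a(e/r)$ can be achieved in every Ahlfors $q$-regular space with $q\geq m$ exactly when $a>m$. Finally, for $2\leq m<q$, we prove that a doubling measure of Assouad dimension less than $m(q-1)/(m-1)$ on such a space is $m$-rectifiable if and only if its lower $m$-density is positive almost everywhere, and that this threshold is sharp.
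\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

A Borel measure $\mu$ on a metric space $\XX$ is \emph{$m$-rectifiable} if countably many Lipschitz images of subsets of $\RR^m$ cover $\mu$-almost all of $\XX$. It is \emph{purely $m$-unrectifiable} if every such image is null. Absolute continuity with respect to Hausdorff measure is not assumed. Our starting point is the following theorem of Badger, which extends constructions of Garnett, Killip, and Schul \cite{GKS} and of Badger and Schul \cite{BS4}.

\begin{theorem}[{\cite[Theorem 1.3]{Badger}}]\label{t:badger}
Let $\XX$ be a complete Ahlfors $q$-regular metric space, let $m\geq1$ be an integer with $q>m-1$, and suppose that
\begin{equation}\label{range}
0\leq s_H\leq s_P\leq q\quad\text{and}\quad m-1\leq s_P\leq m.
\end{equation}
Then $\XX$ carries an $m$-rectifiable, purely $(m-1)$-unrectifiable Radon measure $\mu$ with full support such that
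\begin{equation}\label{dims}
\liminf_{r\downarrow0}\frac{\log\mu(B(x,r))}{\log r}=s_H\quad\text{and}\quad\limsup_{r\downarrow0}\frac{\log\mu(B(x,r))}{\log r}=s_P\quad\text{$\mu$-a.e.}
\end{equation}
If $s_H>0$, then $\mu$ can be taken doubling, with a constant depending only on $\XX$ and $s_H$.
\end{theorem}

Here $\XX$ is \emph{Ahlfors $q$-regular} if $\diam\XX>0$ and some measure $\nu$ satisfies $\nu(B(x,r))\approx r^q$ for all $x$ and $0<r\leq\diam\XX$. A measure is \emph{doubling} if $0<\mu(B(x,2r))\leq C\mu(B(x,r))<\infty$ for all $x$ and $r$. The two limits in \eqref{dims} are the \emph{lower} and \emph{upper local dimensions} of $\mu$.

Theorem \ref{t:badger} raises three questions. Which spaces satisfy its conclusion? When $s_H=s_P=m$, how close can $\mu(B(x,r))$ come to $r^m$? And which measures of packing dimension $m$ are $m$-rectifiable? We answer the first two, and we answer the third for two large classes of measures.

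The \emph{Assouad dimension} $\dim_A\mu$ of a doubling measure is the infimum of all $t$ such that $\mu(B(x,R))\leq C(R/r)^t\mu(B(x,r))$ for all $x$ and $0<r<R$. We say that $\nu$ \emph{decays at rate $q$} if for $\nu$-a.e.~$x$ and every $\varepsilon>0$ there is $C(x,\varepsilon)$ with
\begin{equation}\label{decay}
\nu(B(x,r))\leq C(x,\varepsilon)\,r^{-\varepsilon}(r/R)^q\,\nu(B(x,R))\quad\text{for all }0<r\leq R\leq1.
\end{equation}
This holds whenever both local dimensions of $\nu$ equal $q$ almost everywhere. Our main theorem is the following.

\begin{theorem}\label{t:main}
Let $\XX$ be a complete metric space, let $\nu$ be a doubling measure on $\XX$ that decays at rate $q>0$, and let $m\geq1$ be an integer with $q\geq m-1$. If $q=m-1$, assume also that $\nu$ is purely $(m-1)$-unrectifiable and has both local dimensions equal to $q$ almost everywhere.

Then for all $s_H$ and $s_P$ as in \eqref{range}, there is an $m$-rectifiable, purely $(m-1)$-unrectifiable Radon measure $\mu$ on $\XX$ with full support that satisfies \eqref{dims}. If $s_H>0$ and $\varepsilon>0$, then $\mu$ can be taken doubling with $\dim_A\mu\leq\dim_A\nu+\varepsilon$ and with a doubling constant depending only on $\nu$, $s_H$, and $\varepsilon$.
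\end{theorem}

\begin{remark}[the hypothesis is necessary]
The conclusion for $q>m$ is the same as for $q=m$, so suppose that $q\leq m$. The measure in the conclusion with $s_H=s_P=q$ satisfies every hypothesis imposed on $\nu$. Thus a complete metric space satisfies the conclusion of Theorem \ref{t:main} if and only if it carries such a measure $\nu$.
\end{remark}

\begin{example}
The \emph{lower dimension} $\dim_L\XX$ is the supremum of all $q$ such that, for some $c>0$, at least $c(R/r)^q$ balls of radius $r$ are needed to cover any ball of radius $R$, where $0<r<R<\diam\XX$. By a theorem of Bylund and Gudayol \cite[Theorem 9]{BG} (see also \cite{KL}), if $\XX$ is complete and doubling and $0<q<\dim_L\XX$, then $\XX$ carries a doubling measure $\nu$ with
\begin{equation}\label{lower-regular}
\nu(B(x,r))\leq C(r/R)^q\,\nu(B(x,R))\quad\text{for all $x$ and }0<r<R<\diam\XX.
\end{equation}
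Hence Theorem \ref{t:badger} holds in every complete doubling space with $\dim_L\XX>q$.
\end{example}

\begin{example}
Haar measure on the first Heisenberg group is Ahlfors $4$-regular and purely $4$-unrectifiable \cite{AK}. Taking $q=4$ and $m=5$, we obtain for every $0<s_H\leq4$ a $5$-rectifiable, purely $4$-unrectifiable doubling measure with local dimensions $s_H$ and $4$. This case is excluded in Theorem \ref{t:badger}.
\end{example}

In \cite{Badger}, rectifiability comes from a theorem of Balka and Keleti \cite{BK} when $s_P<m$. When $s_P=m$, it comes from the square packing construction of \cite{BS4}, under the assumption of an entropy deficit of order $1/\log k$ in generation $k$ \cite[Proposition 6.2]{Badger}. We replace both tools by one pointwise criterion. Put
\[
W_m(\mu,x):=\int_0^1\frac{dr}{\mu(B(x,r))^{1/m}}.
\]
Call $\XX$ a \emph{snowflake} if $|x-y|^p$ is comparable to a metric for some $p>1$. Examples are ultrametric spaces, the von Koch curve, and $(\RR^n,|x-y|^{1/2})$.

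\begin{theorem}\label{t:dini}
Let $\mu$ be a locally finite Borel measure on a complete separable metric space $\XX$, and let $m\geq1$ be an integer.
\begin{enumerate}
\item The restriction of $\mu$ to $\{x:W_m(\mu,x)<\infty\}$ is $m$-rectifiable.
\item If $\XX$ is a doubling snowflake, then the restriction of $\mu$ to $\{x:W_m(\mu,x)=\infty\}$ is purely $m$-unrectifiable.
\end{enumerate}
\end{theorem}

For $m=1$ and $\XX=\RR^n$, a dyadic form of (1) is due to Badger and Schul \cite[Theorem B]{BS2}. For general $m$, part (1) extends \cite[Corollary 1.2]{Badger}, which gives rectifiability where the upper local dimension is less than $m$. The integral $W_m$ has the form of a majorizing measure functional for the Young function $t^m$; compare \cite{Talagrand}.

We turn to the second question. On an Ahlfors $q$-regular space, a \emph{gauge} is a function $h:(0,1]\to(0,\infty)$ such that $h(r)/r^q$ is nonincreasing and $h(r)/r^\delta$ is nondecreasing for some $\delta>0$. We say that a function $h$ is \emph{attained} if some $m$-rectifiable doubling measure satisfies $\mu(B(x,r))\leq h(r)$ for all $x\in\XX$ and $0<r\leq1$.

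\begin{theorem}\label{t:gauge}
Let $\XX$ be a complete Ahlfors $q$-regular metric space and let $1\leq m\leq q$ be an integer.
\begin{enumerate}
\item If $m\geq2$, then every gauge with $\int_0^1h(r)^{-1/m}\,dr<\infty$ is attained. If $\XX$ is a snowflake, then no other gauge is attained.
\item The function $r^m\log^a(e/r)$ is attained for every $a>m$. If $\XX$ is a snowflake, then it is attained only for these $a$. If $\XX=\RR^n$ with $n>m$, then it is attained if and only if $a>1$.
\end{enumerate}
\end{theorem}

Ahlfors $q$-regular ultrametric spaces exist for every $q>0$, so the exponent $m$ is optimal for every pair $(m,q)$. The measures in (2) have $s_H=s_P=m$ and are purely $(m-1)$-unrectifiable. By comparison, the entropy deficit assumed in \cite{Badger} corresponds to density ratios $\mu(B(x,r))/r^m$ of size at least $\exp(c\log(1/r)/\log\log(1/r))$.

Let $\lD^m(\mu,x):=\liminf_{r\downarrow0}\mu(B(x,r))/r^m$. Azzam and Mourgoglou \cite{AM} proved that a doubling measure with connected support is $1$-rectifiable if and only if $\lD^1(\mu,x)>0$ almost everywhere. In higher dimensions, the analogous statement depends on the Assouad dimension of the measure.

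\begin{theorem}\label{t:density}
Let $\XX$ be a complete metric space and let $m\geq1$ be an integer.
\begin{enumerate}
\item Let $\mu$ be a doubling measure on $\XX$. Suppose that $\dim_L\XX>m$ and
\[
(m-1)\dim_A\mu<m(\dim_L\XX-1).
\]
Then $\mu$ is $m$-rectifiable on $\{\lD^m(\mu,\cdot)>0\}$ and purely $m$-unrectifiable on the complement of this set.
\item Suppose that $\XX$ is Ahlfors $q$-regular, $2\leq m<q$, and $t>m(q-1)/(m-1)$. Then $\XX$ carries a purely $m$-unrectifiable doubling measure $\mu$ with $\dim_A\mu\leq t$ and $\lD^m(\mu,x)=\infty$ at $\mu$-a.e.~$x$.
\end{enumerate}
\end{theorem}

For instance, when $\XX=\RR^3$ and $m=2$, the threshold for $\dim_A\mu$ is $4$. Theorem \ref{t:main} supplies rectifiable measures below the threshold. We do not decide the case of equality. Nor do we characterize all $m$-rectifiable measures on $\RR^n$: Theorem \ref{t:gauge}(2) shows that finiteness of $W_m$ is not necessary there when $m\geq2$.

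The proofs rest on three ideas.

\emph{Parameterization.} As in \cite{KMZ,BK}, we order a tree of sets and compose with a space-filling curve. The set that corresponds to an interval of length $v$ has perimeter at most $Cv^{1-1/m}$. Removing thin collars from these sets makes the map Lipschitz, and $W_m$ controls the volume removed.

\emph{Obstruction.} Optimal transport shows that every probability measure on a Lipschitz image is the image of Lebesgue measure under a map of bounded variation. It therefore satisfies a Sobolev inequality.

\emph{Feedback.} We do not prescribe entropies. Instead, we concentrate the mass of a cube whenever that mass has fallen below a target. In Theorem \ref{t:main}, the place of concentration is random and the mean of the resulting measure is $\nu$, as for the cascades of Kahane and Peyri\`ere \cite{KP}. This is why an almost everywhere hypothesis suffices. Doubling comes from giving boundary cubes a common factor, a device from \cite{KRS} that is also used in \cite{BS4,Badger}.

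We prove Theorem \ref{t:dini} in \S\ref{s:dini} and collect facts about cubes in \S\ref{s:cubes}. Theorems \ref{t:main}, \ref{t:gauge}, and \ref{t:density} are proved in \S\ref{s:main}, \S\ref{s:gauge}, and \S\ref{s:density}, respectively.

\section{Density and rectifiability}\label{s:dini}

\subsection{Lipschitz images and lower density}

Throughout, $\XX$ is complete and separable, balls are closed, and measures are Borel and locally finite. We put $N_r(F):=\{x:\dist(x,F)\leq r\}$. An \emph{$m$-image} is a set $f(E)$, where $E\subset[0,1]^m$ is compact and $f:E\to\XX$ is Lipschitz; a $0$-image is a point. Compact subsets of $m$-images are $m$-images. By completeness, any Lipschitz image of a subset of $\RR^m$ is covered by countably many $m$-images.

If $\pi:Y\to K$ is a continuous surjection of compact metric spaces, then every finite measure $\tau$ on $K$ has a \emph{lift}, that is, a measure $\sigma$ on $Y$ with $\pi_\#\sigma=\tau$ \cite[Theorem 1.20]{Mattila}. We recall a standard consequence.

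\begin{lemma}[lower density]\label{l:density}
If $F$ is an $m$-image, then $\lD^m(\mu,x)>0$ at $\mu$-a.e.~$x\in F$.
\end{lemma}

\begin{proof}
The case $m=0$ is trivial. Otherwise, write $F=f(E)$ with $f$ being $L$-Lipschitz, and lift $\mu|_F$ to a measure $\sigma$ on $E$. Then $\mu(B(f(y),Lr))\geq\sigma(B(y,r))$. Differentiating Lebesgue measure with respect to $\sigma$ \cite[Theorem 2.12]{Mattila} gives $\lD^m(\sigma,y)>0$ at $\sigma$-a.e.~$y$.
\end{proof}

\subsection{Proof of Theorem \ref{t:dini}(1)}

Restricting to open sets of finite measure and normalizing, we may assume that $\mu(\XX)\leq1$. By inner regularity, it suffices to show that $\mu|_K$ is $m$-rectifiable when $K$ is compact, $\mu(K)>0$, $\diam K\leq1$, and $W_m(\mu,\cdot)\leq L$ on $K$. For such $K$,
\begin{equation}\label{ball-lower}
\mu(B(x,r))\geq(r/L)^m\quad\text{for all }x\in K\text{ and }0<r\leq1.
\end{equation}

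Suppose first that $m=1$. Let $F\subset K$ be finite. Join points of $F$ at distance at most $2r$, and let $n(r)$ be the number of components $\Gamma$ of the resulting graph. The sets $N_r(\Gamma)$ are disjoint. For $y\in\XX$, let $x_y$ be the first nearest point to $y$ in a fixed enumeration of $F$. If $y\in N_r(\Gamma)$, then $x_y\in\Gamma$, and so $\mu(N_r(\Gamma))\geq\mu(B(x_y,r))$. Hence
\[
n(r)\leq\int\frac{d\mu(y)}{\mu(B(x_y,r))},\qquad\text{and therefore}\qquad\int_0^1n(r)\,dr\leq L.
\]
A minimal spanning tree of $F$ has length $2\int_0^1(n(r)-1)\,dr\leq2L$. Walking around it shows that $F$ is a $1$-Lipschitz image of a finite subset of $[0,4L]$. By compactness \cite[Lemma 3.1]{BK}, $K$ is a $1$-Lipschitz image of a compact subset of $[0,4L]$.

Now let $m\geq2$ and put $\beta:=1-1/m$. Let $\tau:=\mu|_K/\mu(K)$, and replace $K$ by the support of $\tau$.

\emph{1. The function $W_m(\tau,\cdot)$ is $\tau$-integrable.} Put $M(x):=\sup_{0<r\leq1}\mu(B(x,r))/\tau(B(x,5r))$. By the $5r$-covering lemma, $\{M>\lambda\}$ has outer $\tau$-measure at most $1/\lambda$. On $K$, we have $W_m(\tau,x)\leq5LM(x)^{1/m}$. Thus $\tau\{W_m(\tau,\cdot)>s\}\leq(5L/s)^m$, and the claim follows because $m\geq2$.

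\emph{2. A tree.} Let $r_k:=100^{-k}$. For each $k\geq0$, choose $z_{k,1},z_{k,2},\ldots\in K$ in turn, letting $z_{k,i}$ maximize $\tau(B(z,r_k))$ among the points $z\in K$ at distance at least $3r_k$ from all earlier choices. The maximum exists by upper semicontinuity. By \eqref{ball-lower}, the process stops after at most $(L/r_k)^m$ steps, and for $k=0$ it stops after one. Put $a_{k,i}:=\tau(B(z_{k,i},r_k))$.

Let the parent of $(k+1,j)$ be $(k,i)$, where $i$ is least such that $|z_{k+1,j}-z_{k,i}|<3r_k$. The point $z_{k+1,j}$ was a competitor when $z_{k,i}$ was chosen, so $a_{k,i}\geq\tau(B(z_{k+1,j},r_k))$. Along an infinite branch $\omega=(i_k)_{k\geq0}$, the points $z_{k,i_k}$ converge to some $\pi(\omega)\in K$, and
\begin{equation}\label{branch}
|\pi(\omega)-z_{k,i_k}|\leq4r_k,\qquad a_{k,i_k}\geq\tau(B(\pi(\omega),r_k/2)).
\end{equation}
For $x\in K$, the nodes with $|x-z_{k,i}|\leq4r_k$ occur at every level and are closed under taking parents. By K\"onig's lemma, the continuous map $\pi$ is onto $K$. Let $\hat\tau$ be a lift of $\tau$ to the space of branches, and put $w_{k,i}:=\hat\tau\{i_k=i\}$.

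\emph{3. The numbers $P_k:=\sum_iw_{k,i}^\beta$ satisfy $\sum_kr_kP_k<\infty$.} Put $H_k:=\int\tau(B(x,r_k/2))^{-1/m}\,d\tau(x)$. By Step 1, $\sum_kr_kH_k<\infty$. Choose $A$ with $A^\beta=200$. Considering the cases $w\geq a/A$ and $w<a/A$ gives $w^\beta\leq(A/a)^{1/m}w+(a/A)^\beta$. Hence, by \eqref{branch},
\[
P_k\leq A^{1/m}H_k+\frac1{200}\sum_ia_{k,i}^\beta.
\]
The balls $B(z_{k,i},r_k)$ are at distance at least $r_k$ from one another. The image under $\pi$ of a cylinder $\{i_{k+1}=j\}$ has diameter at most $8r_{k+1}$, so it meets at most one of these balls. Since $s\mapsto s^\beta$ is subadditive, $\sum_ia_{k,i}^\beta\leq P_{k+1}$. Therefore
\[
r_kP_k\leq A^{1/m}r_kH_k+\tfrac12r_{k+1}P_{k+1}.
\]
By H\"older's inequality and the bound on the number of nodes, $r_kP_k\leq L$ for all $k$. We may thus iterate to get $r_kP_k\leq A^{1/m}\sum_{n\geq k}2^{k-n}r_nH_n$, and this is summable in $k$.

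\emph{4. The parameterization.} Choose half-open intervals $I_{k,i}\subset[0,1)$ of length $w_{k,i}$ so that each is partitioned by the intervals of its children. Let $Z:[0,1)^m\to[0,1)$ interleave binary digits. This map preserves measure, and the preimage of a $2^m$-adic interval is a dyadic cube. Put $G_{k,i}:=Z^{-1}(I_{k,i})$. Each $y\in[0,1)^m$ determines the branch $\omega(y)$ with $y\in G_{k,i_k}$ for all $k$. The map $g(y):=\pi(\omega(y))$ pushes Lebesgue measure forward to $\tau$.

Up to a null set, an interval is the union of its maximal $2^m$-adic subintervals, and there are at most $2^{m+1}$ of these of each length. So $G_{k,i}$ is almost all covered by dyadic cubes contained in it, with at most $2^{m+1}$ of each side length $\ell$, and with $\ell\leq w_{k,i}^{1/m}$. In each cube, the points within distance $s$ of the boundary have volume at most $2ms\ell^{m-1}$. Summing the geometric series gives
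\[
\big|\{y\in G_{k,i}:\dist(y,\RR^m\setminus G_{k,i})\leq s\}\big|\leq C_m\,s\,w_{k,i}^\beta.
\]
Remove these sets from $[0,1)^m$, with $s=\varepsilon r_k$, for all $k$ and $i$. By Step 3, the remaining set $E$ has volume at least $1-C\varepsilon$. If $y,y'\in E$ and their branches first differ at level $k$, then $|y-y'|>\varepsilon r_k$ and $|g(y)-g(y')|\leq8r_{k-1}$. Thus $g|_E$ is Lipschitz and extends to $\overline E$. The resulting $m$-image has $\tau$-measure at least $1-C\varepsilon$. Letting $\varepsilon\downarrow0$ completes the proof. \qed

\subsection{A Sobolev inequality on Lipschitz images}

\begin{lemma}[Sobolev inequality]\label{l:sobolev}
Let $m\geq1$ and let $\tau$ be a finite measure on an $m$-image $K$. Suppose that countably many functions $\phi_i:K\to[0,\infty)$ satisfy
\[
\sum_i\phi_i(x)\leq C\quad\text{and}\quad\sum_i|\phi_i(x)-\phi_i(y)|\leq C|x-y|\quad\text{for all }x,y\in K.
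\]
Then $\sum_i\|\phi_i\|_{L^{m/(m-1)}(\tau)}<\infty$, where the exponent is $\infty$ if $m=1$.
\end{lemma}

\begin{proof}
Assume that $\tau(K)=1$, write $K=f(E)$, and lift $\tau$ to $\sigma$ on $E$. By the theorem of Brenier and McCann \cite{Brenier,McCann}, there is a convex function $\psi$ on $U:=(0,1)^m$ whose gradient $S$ pushes Lebesgue measure on $U$ forward to $\sigma$. Since $S$ is bounded, $\psi$ extends to a convex Lipschitz function on $\RR^m$. Gradients of convex functions have locally bounded variation \cite[\S6.3]{EG}, so $S\in BV(U)$.

The functions $u_i:=\phi_i\circ f\circ S$ are defined almost everywhere on $U$, and $u_i$ has the same distribution as $\phi_i$ has under $\tau$. For open $V\Subset U$ and small $h\in\RR^m$,
\[
\sum_i\int_V|u_i(y+h)-u_i(y)|\,dy\leq C\int_V|S(y+h)-S(y)|\,dy\leq C|h|\,|DS|(U).
\]
Let $h\to0$ along each coordinate axis, use Fatou's lemma, and then let $V\uparrow U$. This gives $\sum_i|Du_i|(U)<\infty$. Also $\sum_i\|u_i\|_{L^1(U)}\leq C$. The embedding $BV(U)\subset L^{m/(m-1)}(U)$ finishes the proof.
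\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dini}(2)]
Let $K$ be an $m$-image and put $\tau:=\mu|_K$. We must show that $W_m(\mu,\cdot)<\infty$ $\tau$-almost everywhere. Let $\rho$ be a metric comparable to $|x-y|^p$, where $p>1$. For $k\geq0$, let $r_k:=2^{-k}$ and let $Y_k$ be a maximal $r_k$-separated subset of $K$. As in Assouad's embedding theorem, we use bump functions at all scales:
\[
\phi_{k,z}(x):=r_k\big(1-r_k^{-p}\dist_\rho(x,B(z,r_k))\big)_+\qquad(z\in Y_k).
\]
Since $\XX$ is doubling, the supports at each level have bounded overlap. Therefore
\[
\sum_{k,z}|\phi_{k,z}(x)-\phi_{k,z}(y)|\leq C\sum_kr_k\min\{1,(|x-y|/r_k)^p\}\leq C|x-y|,
\]
and $\sum_{k,z}\phi_{k,z}$ is bounded. By Lemma \ref{l:sobolev}, omitting balls of measure zero,
\[
\sum_kr_k\int\mu(B(x,2r_k))^{-1/m}\,d\tau(x)\leq\sum_kr_k\sum_{z\in Y_k}\tau(B(z,r_k))^{1-1/m}<\infty.\qedhere
\]
\end{proof}

\section{Metric cubes and mass distributions}\label{s:cubes}

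Let $\nu$ be a doubling measure on $\XX$. Then $\XX$ is doubling and its balls are compact. Apply \cite[Theorem 2.1]{KRS} with ratio $1/100$ and keep every $N$-th generation. With $b:=100^N$ and $r_k:=b^{-k}$, we obtain nested Borel partitions $\Delta_k$ of $\XX$, $k\geq0$, and centers $x_Q$ such that
\[
B(x_Q,r_k/3)\subset Q\subset B(x_Q,2r_k)\quad\text{for all }Q\in\Delta_k.
\]
A cube is always considered together with its generation, and we write $\ell(Q):=r_k$. A child $R$ of $Q$ is \emph{interior} if $\dist(R,\XX\setminus Q)>10\ell(R)$, and is a \emph{boundary child} otherwise. The \emph{central child}, which contains $x_Q$, is interior. The next lemma is standard.

\begin{lemma}[thin boundaries]\label{l:thin}
There are $T\geq1$ and $\eta_0>0$, depending only on the doubling constant of $\nu$, such that every child $R$ of $Q$ has $\nu(R)\geq b^{-T}\nu(Q)$, and the boundary children of $Q$ have total measure at most $b^{-\eta_0}\nu(Q)$.
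\end{lemma}

\begin{proof}
In the system with ratio $1/100$, each child carries at least a fixed fraction $c\in(0,1)$ of the measure of its parent. This gives the first claim. In that system, let $F_n$ be the union of the cubes $P$ lying $n$ generations below $Q$ with $\dist(P,\XX\setminus Q)\leq10\ell(P)$. Then $F_{n+1}\subset F_n$, and $F_{n+1}$ omits the central child of each cube in $F_n$. Hence $\nu(F_N)\leq(1-c)^N\nu(Q)$.
\end{proof}

\begin{definition}[weights]
A \emph{weight} is a positive function $w$ on cubes such that $w=\nu$ on $\Delta_0$ and $w(Q)$ is the sum of $w(R)$ over the children $R$ of $Q$. Its \emph{density} is $D(Q):=w(Q)/\nu(Q)$. Let $\Omega$ be the space of branches $\omega=(Q_0\supset Q_1\supset\cdots)$ with $Q_k\in\Delta_k$, and let $\pi(\omega)$ be the point in $\bigcap_k\overline{Q_k}$. Let $\hat w$ be the measure on $\Omega$ that gives mass $w(Q)$ to the branches through $Q$. The \emph{measure generated by $w$} is $\mu:=\pi_\#\hat w$.
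\end{definition}

The space $\Omega$ is a countable union of the compact sets $\Omega(Q_0)$ of branches starting at $Q_0\in\Delta_0$. For every cube $Q$, Borel set $F$, and $k\geq0$,
\begin{equation}\label{mu-w}
\mu(\overline Q)\geq w(Q)\quad\text{and}\quad\mu(F)\leq\sum\{w(P):P\in\Delta_k,\ \overline P\cap F\neq\emptyset\}.
\end{equation}
In particular, $\mu$ is a Radon measure with full support.

\begin{lemma}[balls and cubes]\label{l:balls}
For $\hat w$-a.e.~branch $\omega$, with $x=\pi(\omega)$, and for all large $k$,
\[
w(Q_{k+1})\leq\mu(B(x,r_k))\leq k^2w(Q_k)\quad\text{and}\quad\nu(Q_k)\leq k^2w(Q_k).
\]
\end{lemma}

\begin{proof}
The first inequality holds because $\overline{Q_{k+1}}\subset B(x,r_k)$. In $\Omega(Q_0)$, the second fails on a set of measure at most $k^{-2}\sum_Q\mu(B(x_Q,3r_k))$, where the sum is over $Q\in\Delta_k$ contained in $Q_0$. By bounded overlap, this is at most $Ck^{-2}\mu(B(x_{Q_0},5))$. The third fails on a set of measure at most $k^{-2}\nu(Q_0)$. Apply the Borel--Cantelli lemma.
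\end{proof}

\begin{lemma}[doubling]\label{l:doubling}
Suppose that $0<\alpha\leq D(R)/D(Q)\leq\Lambda$ for every child $R$ of every cube $Q$, where $\alpha\leq1$. Suppose also that this ratio is the same for all boundary children of a given generation. Then
\begin{equation}\label{comparison}
\mu(B(x,r))\approx D(Q)\,\nu(B(x,r))\quad\text{for }Q\in\Delta_k,\ x\in\overline Q,\ r_{k+1}\leq r\leq r_k.
\end{equation}
Moreover, $\mu$ is doubling and $\dim_A\mu\leq\dim_A\nu+\log_b(1/\alpha)$. The constants depend only on $b$, $\alpha$, $\Lambda$, and the doubling constant of $\nu$.
\end{lemma}

\begin{proof}
We claim that $D(Q')\leq(\Lambda/\alpha)D(Q)$ whenever $Q,Q'\in\Delta_k$ and $\dist(Q,Q')\leq10r_k$. This is clear if $k=0$ or if the cubes have the same parent. Otherwise both are boundary children, so $D(Q')/D(Q)$ equals the corresponding ratio for their parents. The claim follows by induction.

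By the claim and \eqref{mu-w}, $\mu(B(x,r_k))\leq(\Lambda/\alpha)D(Q)\nu(B(x,5r_k))$. Conversely, choose a grandchild $R$ of $Q$ with $x\in\overline R$. Then $\mu(B(x,r_{k+1}))\geq w(R)\geq\alpha^2D(Q)\nu(R)$. Since $\nu$ is doubling, \eqref{comparison} follows. For $r\geq8$, using $w=\nu$ on $\Delta_0$ gives $\nu(B(x,r/2))\leq\mu(B(x,r))\leq\nu(B(x,2r))$. Thus $\mu(B(x,r))\approx\nu(B(x,r))$ for all $r\geq1$. Finally, along a branch we have $D(Q_k)\geq\alpha^{k-j}D(Q_j)$ for $j\leq k$, which yields the remaining assertions.
\end{proof}

\section{Measures with prescribed dimensions}\label{s:main}

In this section we prove Theorem \ref{t:main}. Replacing $q$ by $\min\{q,m\}$, we may assume that $q\leq m$. Put $\delta:=\min\{s_H,1/2\}$.

\subsection{Construction}

We fix the parameters as follows.
\begin{itemize}
\item If $s_H>0$, let $\eta:=\min\{\eta_0,\varepsilon,1\}$ and $\gamma:=\eta/(T+\eta)$. Take the least $b=100^N$ with $b^{\gamma\delta}\geq3$, and put $\alpha_k:=b^{-\eta}$. The \emph{eligible} children of a cube are its interior children.
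\item If $s_H=0$, let $b:=100$, $\gamma:=1/2$, and $\alpha_k:=2^{-k}$. All children are eligible.
\end{itemize}
Given a weight $w$, define on $\Omega$
\[
u_k:=\log_b\frac{w(Q_0)}{w(Q_k)},\qquad v_k:=\log_b\frac{\nu(Q_0)}{\nu(Q_k)},\qquad e_k:=\max_{0\leq j\leq k}\big(q(k-j)-(v_k-v_j)\big).
\]
Let $\hat\nu$ be the measure on $\Omega$ given by the weight $\nu$. It is the image of $\nu$ under the map that sends $x$ to the branch of cubes containing $x$. By \eqref{decay} and doubling, $e_k/k\to0$ $\hat\nu$-almost everywhere. There is then a nondecreasing function $\vartheta(k)=o(k)$ such that, $\hat\nu$-almost everywhere,
\begin{equation}\label{modulus}
e_k+\sqrt k\leq\vartheta(k)\quad\text{for all large }k.
\end{equation}
Indeed, take a probability measure equivalent to $\hat\nu$, and choose $p_1<p_2<\cdots$ so that $\sup_{k\geq p_i}e_k/k>1/i$ has probability at most $2^{-i}$. Let $\vartheta(k)-\sqrt k$ be the least nonnegative nondecreasing function that is at least $k/i$ whenever $p_i\leq k<p_{i+1}$.

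A \emph{target} is a sequence $(g_k)_{k\geq0}$ in $[0,\infty]$ with $g_0=0$ such that $g_{k+1}\geq g_k+\delta$ whenever both terms are finite, and $g_n\geq(T+1)n^2$ whenever $g_n<\infty=g_{n-1}$.

\begin{definition}[random weights]\label{d:random}
Given a target, put $w=\nu$ on $\Delta_0$ and proceed recursively. Call $Q\in\Delta_k$ \emph{light} if $u_k>g_k$ on the branches through $Q$. If $Q$ is not light, put $D(R):=D(Q)$ for all its children. If $Q$ is light, let $I$ be the union of its eligible children. Choose one of them, $R_0$, with probability $\nu(R_0)/\nu(I)$, independently of all other choices. Put
\[
\frac{D(R)}{D(Q)}:=\begin{cases}\alpha_k+(1-\alpha_k)\nu(I)/\nu(R_0),&R=R_0,\\ \alpha_k,&R\neq R_0\text{ eligible},\\ 1,&R\text{ not eligible}.\end{cases}
\]
\end{definition}

This defines a weight for every outcome. When $s_H>0$, boundary children always receive the factor $1$, and all factors lie in $[b^{-\eta},b^T]$. Lemma \ref{l:doubling} then gives the assertions of Theorem \ref{t:main} about doubling and Assouad dimension.

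\begin{lemma}[following the target]\label{l:follow}
For almost every outcome, the following statements hold for $\hat w$-a.e.~branch.
\begin{enumerate}
\item For all large $k$, $u_k\leq g_k+C\log k$.
\item If $g'\leq g$ is a sequence with $g_0'=0$ and increments at most $q$, then $u_k\geq g_k'-q-e_k$ for all $k$.
\item Condition \eqref{modulus} holds. If both local dimensions of $\nu$ equal $q$ almost everywhere, then also $v_k/k\to q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix any outcome, and let $\EE$ be expectation with respect to the normalized restriction of $\hat w$ to $\Omega(Q_0)$. Let $Q\in\Delta_k$ be light and put $p_R:=w(R)/w(Q)$. There are at most $b^T$ children. Those other than $R_0$ have total proportion at most $2b^{-\eta}$ if $s_H>0$, and at most $2^{-k}$ if $s_H=0$. By H\"older's inequality, $\sum_Rp_R^{1-\gamma}$ is at most $1+b^{T\gamma}(2b^{-\eta})^{1-\gamma}\leq3$ in the first case, and at most $1+b^{T/2}2^{-k/2}$ in the second. In both cases,
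\[
\sum_Rp_R^{1-\gamma}\leq b^{\gamma\delta}(1+C2^{-k/2}).
\]
Put $Z_k:=b^{\gamma(u_k-g_k)}$, and suppose that $g_k$ and $g_{k+1}$ are finite. If $Q_k$ is light, the last display gives $\EE(Z_{k+1}\mid Q_k)\leq(1+C2^{-k/2})Z_k$. If $Q_k$ is not light, then $u_{k+1}\leq g_k+T$ and $Z_{k+1}\leq b^{\gamma T}$. Hence
\[
\EE Z_{k+1}\leq(1+C2^{-k/2})\,\EE Z_k+C.
\]
We always have $u_{k+1}-u_k\leq T+1+k$, so $u_n\leq(T+1)n^2$. Thus $Z_n\leq1$ at the start of each maximal interval on which $g$ is finite. It follows that $\EE Z_k\leq Ck$ whenever $k\geq1$ and $g_k<\infty$. By Markov's inequality and the Borel--Cantelli lemma, almost every branch has $Z_k\leq k^3$ for all large such $k$.

(2) Let $j\leq k$ be least such that none of $Q_j,\dots,Q_{k-1}$ is light. Then
\[
u_k=u_j+v_k-v_j\geq u_j+q(k-j)-e_k.
\]
Either $j=0$, or $u_j\geq u_{j-1}>g_{j-1}\geq g'_{j-1}$. Both cases give the claim.

(3) Given the choices in earlier generations, the expected value of $D(R)$ in Definition \ref{d:random} is $D(Q)$. So the expected value of $w(Q)$ is $\nu(Q)$ for every cube. By the monotone class theorem, the expected value of $\hat w(F)$ is $\hat\nu(F)$ for every Borel set $F\subset\Omega$. The statements in (3) fail only on a fixed $\hat\nu$-null set, which is therefore almost surely $\hat w$-null.
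\end{proof}

Once a target is chosen, we fix such an outcome and let $\mu$ be the generated measure. By Lemma \ref{l:balls}, for $\hat w$-a.e.~$\omega$, the local dimensions of $\mu$ at $\pi(\omega)$ are $\liminf u_k/k$ and $\limsup u_k/k$. Moreover, $W_m(\mu,\pi(\omega))<\infty$ provided that
\begin{equation}\label{series}
\sum_kb^{-k+u_k/m}<\infty.
\end{equation}

\subsection{The case $q>m-1$}

We choose a finite target with increments in $[\delta,q]$ such that
\begin{equation}\label{target}
\liminf_k\frac{g_k}k=s_H,\qquad\limsup_k\frac{g_k}k=s_P,\qquad g_k\leq mk-\tfrac12\sqrt k\quad\text{for large }k.
\end{equation}
Lemma \ref{l:follow} with $g'=g$ then gives $u_k=g_k+o(k)$, which proves \eqref{dims}. Part (1) of that lemma gives \eqref{series}, so $\mu$ is $m$-rectifiable by Theorem \ref{t:dini}. By Lemma \ref{l:density}, pure $(m-1)$-unrectifiability will follow if $\lD^{m-1}(\mu,\cdot)=0$ almost everywhere.

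Suppose that $s_P>m-1$. Let $g^0$ start at $0$ and have increments $s_H$ and $s_P$ on alternating blocks, long enough that $g^0$ has the two limits in \eqref{target}. Put $g:=g^0$ if $s_P<m$, and put $g_k:=\min\{g_k^0,mk-\frac12\sqrt k\}$ if $s_P=m$. The increments lie in $[\delta,q]$ and \eqref{target} holds. The upper local dimension exceeds $m-1$, so the lower $(m-1)$-density vanishes.

Suppose that $s_P=m-1$. We build $g$ in stages $i=1,2,\dots$. In stage $i$, first use the increment $s_H$, at least once, until
\[
g_k<(m-1)k+\vartheta(k)\quad\text{and}\quad g_k\leq(s_H+1/i)k.
\]
Then use the increment $q$ until $g_k\geq(m-1)k+\vartheta(k)$. The first phase ends because $\vartheta(k)\to\infty$. The second ends because $q>m-1$ and $\vartheta(k)=o(k)$. For all $k$ we have $s_Hk\leq g_k\leq(m-1)k+\vartheta(k)+q$, and \eqref{target} follows. For almost every branch, Lemma \ref{l:follow}(2,3) gives $u_k\geq(m-1)k+\sqrt k-q$ at the end of each sufficiently late stage. For those $k$, Lemma \ref{l:balls} yields
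\[
\mu(B(x,r_k))\leq w(Q_0)\,k^2\,b^{q-\sqrt k}\,r_k^{m-1}.
\]
So the lower $(m-1)$-density vanishes in this case too.

\subsection{The endpoint $q=m-1$}

Now $q\geq1$ is an integer and $s_P=q$. Fix $o\in\XX$. Let $\mathcal F_i$ be the family of images of $i$-Lipschitz maps from compact subsets of $[0,1]^q$ into $B(o,i)$. We claim that
\begin{equation}\label{uniform-null}
\lim_{r\downarrow0}\sup_{F\in\mathcal F_i}\nu(N_r(F))=0.
\end{equation}
If not, there are $c>0$ and $F_n\in\mathcal F_i$ with $\nu(N_{1/n}(F_n))\geq c$. A subsequence of the graphs of the corresponding maps converges in the Hausdorff metric to the graph of an $i$-Lipschitz map. Its image $F$ satisfies $\nu(N_r(F))\geq c$ for all $r>0$. Hence $\nu(F)\geq c$, contrary to the pure unrectifiability of $\nu$.

Choose integers $0=n_0<k_1<n_1<k_2<\cdots$ recursively so that $k_i>i\,n_{i-1}^2+1$ and, by \eqref{uniform-null},
\[
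\nu(N_{4r_{n_i}}(F))\leq b^{-Tk_i}/i\quad\text{for all }F\in\mathcal F_i.
\]
Use the target
\[
g_k:=\begin{cases}s_Hk+(T+1)n_{i-1}^2,&n_{i-1}\leq k<k_i,\\ \infty,&k_i\leq k<n_i.\end{cases}
\]
On $\Delta_{k_i}$ we have $D\leq b^{Tk_i}$. No cube is light in the generations $k_i\leq k<n_i$, so the same bound holds on $\Delta_{n_i}$. By \eqref{mu-w}, $\mu(F)\leq1/i$ for all $F\in\mathcal F_i$. Every $q$-image belongs to $\mathcal F_i$ for all large $i$, so $\mu$ is purely $q$-unrectifiable.

Lemma \ref{l:follow}(2,3) with $g'_k=s_Hk$ gives $\liminf u_k/k\geq s_H$, and part (1) at $k=k_i-1$ gives the reverse inequality. By Lemmas \ref{l:balls} and \ref{l:follow}(3), $\limsup u_k/k\leq\lim v_k/k=q<m$. Thus \eqref{series} holds and $\mu$ is $m$-rectifiable. Finally, if the upper local dimension were less than $q$ on a set of positive measure, then $W_q(\mu,\cdot)$ would be finite there. By Theorem \ref{t:dini}, $\mu$ would charge a $q$-image, which is impossible. This proves \eqref{dims} and completes the proof of Theorem \ref{t:main}. \qed

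\section{Doubling measures with prescribed gauge}\label{s:gauge}

Let $\nu$ be Ahlfors $q$-regular. Then $\nu(Q)\approx\ell(Q)^q$, with constants independent of $b$. Fix
\begin{equation}\label{parameters}
0<\delta<q<t,\qquad0<\gamma<\frac{t-q}{t-\delta},\qquad\frac\delta q<\kappa<1,
\end{equation}
and a gauge $h$ for which $h(r)/r^\delta$ is nondecreasing. We take $b=100^N$ large in terms of $\nu$ and these parameters, and put $\alpha:=b^{q-t}$ and $A:=b^{q-\delta}$.

For $Q\in\Delta_k$, let $\mathcal C(Q)$ be a maximal family of children whose centers lie in $B(x_Q,r_k/6)$ and are at mutual distance at least $b^{-\kappa}r_k$. These children are interior. The balls of radius $3b^{-\kappa}r_k$ about their centers cover $B(x_Q,r_k/7)$, so $\#\mathcal C(Q)\geq cb^{\kappa q}$. Since $\kappa q>\delta$, for large $b$ we get
\begin{equation}\label{core}
\nu\Big(\bigcup\mathcal C(Q)\Big)\geq\nu(Q)/A.
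\end{equation}

Put $\theta_k:=h(r_k)/(h(1)r_k^q)$ and $j(k):=\lfloor\log_A\theta_k\rfloor$. Since $1\leq\theta_{k+1}/\theta_k\leq A$, the increments of $j$ are $0$ or $1$. Call the generation $k$ \emph{active} if $j(k+1)>j(k)$.

\begin{definition}[gauge weights]\label{d:gauge}
Put $w=\nu$ on $\Delta_0$, and let $Q\in\Delta_k$. If $k$ is not active, put $D(R):=D(Q)$ for all children. If $k$ is active, \emph{select} the central child when $D(Q)\leq A^{j(k)}$, and select the children in $\mathcal C(Q)$ otherwise. Let $S$ be the union of the selected children. Put $D(R)/D(Q):=\alpha+(1-\alpha)\nu(Q)/\nu(S)$ if $R$ is selected, and $D(R)/D(Q):=\alpha$ if it is not.
\end{definition}

\begin{proposition}[prescribed gauge]\label{p:gauge}
For all large $b$, the measure $\mu$ generated by this weight is doubling, $\dim_A\mu\leq t$, and $\mu(B(x,r))\leq Ch(r)$ for all $x$ and $0<r\leq1$. Moreover, for every $Q_0\in\Delta_0$,
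\begin{equation}\label{moment}
\sup_k\int_{\Omega(Q_0)}\left(\frac{h(r_k)}{\mu(B(\pi(\omega),r_k))}\right)^\gamma d\hat w(\omega)<\infty.
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{l:doubling} applies with $\Lambda=Cb^q$. It gives doubling and $\dim_A\mu\leq q+\log_b(1/\alpha)=t$. In an active generation, either $D(Q)\leq A^{j(k)}$, or $D(R)\leq AD(Q)$ for all children by \eqref{core}. By induction, $D\leq\Lambda A^{j(k)}$ on $\Delta_k$. The upper bound for $\mu(B(x,r))$ now follows from \eqref{comparison}.

By \eqref{comparison} again, the integrand in \eqref{moment} is comparable to $Z_k:=(A^{j(k)}/D(Q_k))^\gamma$. If $k$ is not active, then $Z_{k+1}=Z_k$. If $k$ is active and $Z_k<1$, then $Z_{k+1}\leq(A/\alpha)^\gamma$. In the remaining case only the central child of $Q=Q_k$ is selected, and the conditional expectation of $Z_{k+1}/Z_k$ is
\[
A^\gamma\sum_R\frac{\nu(R)}{\nu(Q)}\left(\frac{D(R)}{D(Q)}\right)^{1-\gamma}\leq A^\gamma\big(\alpha^{1-\gamma}+Cb^{-q\gamma}\big)=b^{\gamma(t-\delta)-(t-q)}+Cb^{-\delta\gamma}.
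\]
Here $C$ does not depend on $b$, so by \eqref{parameters} this is at most $1/2$ for large $b$. Thus $\EE Z_{k+1}\leq\frac12\EE Z_k+(A/\alpha)^\gamma$ in every active generation, and $\EE Z_k$ stays bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gauge}]
Multiplying $h$ by a constant does not affect whether it is attained. Any $\gamma<1$ is allowed in \eqref{parameters} when $t$ is large.

(1) Take $\gamma=1/m$. By \eqref{moment}, the integral of $W_m(\mu,\pi(\cdot))$ over $\Omega(Q_0)$ is at most $C\sum_kr_kh(r_k)^{-1/m}<\infty$. So $\mu$ is $m$-rectifiable by Theorem \ref{t:dini}(1). If instead $\int_0^1h^{-1/m}=\infty$ and $\mu(B(x,r))\leq h(r)$, then $W_m(\mu,\cdot)=\infty$ everywhere. In a snowflake, $\mu$ is then purely $m$-unrectifiable by Theorem \ref{t:dini}(2). This last argument also applies to $m=1$ and to the functions in (2).

(2) For $a>0$, $0<\delta<m$, and large $c$, the function $h(r):=r^m\log^a(c/r)$ is a gauge with exponent $\delta$, and it is comparable to $r^m\log^a(e/r)$. For $a>m\geq2$, apply (1). For $a>m=1$, take $\gamma\in(1/a,1)$. Then \eqref{moment} gives $\sum_k(r_k/\mu(B(x,r_k)))^\gamma<\infty$ almost everywhere, and hence $W_1(\mu,x)<\infty$ almost everywhere.

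Finally, let $\XX=\RR^n$ with $n>m$. If $a>1$, take a $1$-rectifiable doubling measure on $\RR^{n-m+1}$ that attains $r\log^a(e/r)$. Its product with Lebesgue measure on $\RR^{m-1}$ is doubling and $m$-rectifiable, and satisfies the required bound up to a constant. Conversely, by Lemma \ref{l:density} and Proposition \ref{p:improve} below with $\gamma=1$, every $m$-rectifiable doubling measure on $\RR^n$ satisfies $\int_0^1r^{m-1}\mu(B(x,r))^{-1}\,dr<\infty$ almost everywhere. This rules out $a\leq1$.
\end{proof}

\section{Positive lower density}\label{s:density}

\subsection{Below the threshold}

For doubling measures, positive lower density improves to a Dini condition.

\begin{proposition}[self-improvement]\label{p:improve}
Let $\mu$ be a doubling measure on $\XX$, and let $m<q<\dim_L\XX$ and $t>\dim_A\mu$. Suppose that $0<\gamma\leq1$ and $\gamma(t-m)>t-q$. Then
\[
\int_0^1\left(\frac{r^m}{\mu(B(x,r))}\right)^\gamma\frac{dr}r<\infty\quad\text{at $\mu$-a.e.~$x$ with }\lD^m(\mu,x)>0.
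\]
\end{proposition}

\begin{proof}
Let $\nu$ be a doubling measure satisfying \eqref{lower-regular}, and use cubes with $b=100$. Fix $Q_0\in\Delta_0$ and $0<\varepsilon<\mu(Q_0)$. Let $\mathcal T$ consist of the descendants $Q$ of $Q_0$, including $Q_0$, such that $\mu(P)\geq\varepsilon\ell(P)^m$ for $P=Q$ and all its ancestors. Let $K$ be the set of points all of whose cubes belong to $\mathcal T$. Since $\mu$ is doubling, countably many such sets $K$ cover $\{\lD^m(\mu,\cdot)>0\}$, and it suffices to prove that
\begin{equation}\label{tree-sum}
\sum_{Q\in\mathcal T}\ell(Q)^{m\gamma}\mu(Q)^{1-\gamma}<\infty.
\end{equation}
Constants below may depend on $\varepsilon$ and $Q_0$.

Let $\mathcal S$ be the family of cubes outside $\mathcal T$ whose parents are in $\mathcal T$. These cubes are disjoint, and by doubling they satisfy $\mu(R)\approx\ell(R)^m$. Hence $\sum_{R\in\mathcal S}\ell(R)^m<\infty$. There are at most $Cr_k^{-m}$ cubes of generation $k$ in $\mathcal T$, so $\nu(K)\leq Cr_k^{q-m}\to0$. Thus every $Q\in\mathcal T$ is covered, up to a $\nu$-null set, by its descendants in $\mathcal S$. By \eqref{lower-regular},
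\[
1\leq C\sum_{R\in\mathcal S,\,R\subset Q}\left(\frac{\ell(R)}{\ell(Q)}\right)^q.
\]
For each such $R$ we also have $\mu(Q)\leq C(\ell(Q)/\ell(R))^t\ell(R)^m$. Combining the two estimates,
\[
\ell(Q)^{m\gamma}\mu(Q)^{1-\gamma}\leq C\sum_{R\in\mathcal S,\,R\subset Q}\left(\frac{\ell(R)}{\ell(Q)}\right)^{q-t+\gamma(t-m)}\ell(R)^m.
\]
The exponent is positive. Summing first over the ancestors $Q$ of each $R$ gives \eqref{tree-sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:density}(1)]
Choose $m<q<\dim_L\XX$ and $t>\dim_A\mu$ with $(m-1)t<m(q-1)$. Proposition \ref{p:improve} applies with $\gamma=1/m$. So $W_m(\mu,\cdot)$ is finite almost everywhere on $\{\lD^m(\mu,\cdot)>0\}$. Now apply Theorem \ref{t:dini}(1) and Lemma \ref{l:density}.
\end{proof}

\subsection{Above the threshold}

We shall apply Lemma \ref{l:sobolev} to bump functions that are locally constant near typical points. They are built with the following lemma.

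\begin{lemma}[flattening]\label{l:flatten}
Let $\phi:\XX\to\RR$ be $L$-Lipschitz, let $0<\rho<\sigma$, and let $Y\subset\XX$ be a nonempty $2\sigma$-separated set. Put $L':=L/(1-\rho/\sigma)$. There is an $L'$-Lipschitz function $\phi'$ with values between $\inf\phi$ and $\sup\phi$ that is constant on $B(z,\rho)$ for each $z\in Y$, and such that $\phi'(x)=\phi(x)$ whenever $\phi$ is constant on $B(x,\sigma)$.
\end{lemma}

\begin{proof}
Put $\psi_z^\pm(x):=\phi(z)\pm L'(|x-z|-\rho)_+$, $\psi^+:=\inf_{z\in Y}\psi_z^+$, and $\psi^-:=\sup_{z\in Y}\psi_z^-$. Since $L'(d-2\rho)\geq Ld$ for $d\geq2\sigma$, we have $\psi^-\leq\psi^+$. Let $\phi':=\max\{\psi^-,\min\{\phi,\psi^+\}\}$. This function is $L'$-Lipschitz, has values in the stated range, and equals $\phi(z)$ on $B(z,\rho)$. Since $L'(d-\rho)\geq Ld$ for $d\geq\sigma$, the inequalities $\psi_z^-(x)\leq\phi(x)\leq\psi_z^+(x)$ hold if $|x-z|\geq\sigma$. They also hold if $\phi(z)=\phi(x)$. This gives the last assertion.
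\end{proof}

\begin{proof}[Proof of Theorem \ref{t:density}(2)]
The hypothesis on $t$ says that $(t-q)/(t-m)>1/m$. Choose $0<\delta<m$, and then $\gamma$, $a$, and $\varepsilon>0$, such that
\[
\frac1m<\gamma<\frac{t-q}{t-\delta},\qquad\frac1\gamma<a<m,\qquad2\varepsilon+\frac am<1.
\]
Fix $\kappa$ as in \eqref{parameters}. Let $\mu$ be given by Proposition \ref{p:gauge} with $h(r)=r^m\log^a(c/r)$ and $b$ large. Since $a\gamma>1$, \eqref{moment} gives $\sum_k(r_k^m/\mu(B(x,r_k)))^\gamma<\infty$ almost everywhere. So $\lD^m(\mu,\cdot)=\infty$ almost everywhere. Suppose, for a contradiction, that $\mu$ charges an $m$-image $F$.

\emph{1. A set of typical points.} We have $\theta_{k+1}/\theta_k\geq b^{q-m}$. So with $G:=\lceil(q-\delta)/(q-m)\rceil$, which does not depend on $b$, any $G$ consecutive generations include an active one. Put $L_k:=G\lceil2\log k\rceil$. Call a branch \emph{good at $k$} if $Q_{j+1}$ is selected for some active $j\in[k,k+L_k)$. In an active generation, the unselected children carry a proportion at most $\alpha\leq1/e$ of the mass. So a branch fails to be good at $k$ with probability at most $k^{-2}$.

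By the Borel--Cantelli lemma, there are $Q_0$ and $k_0\geq2$ with the following property. If $\Omega'$ is the compact set of branches in $\Omega(Q_0)$ that are good at every $k\geq k_0$, then the $m$-image $K:=F\cap\pi(\Omega')$ has positive measure. Put $\tau:=\mu|_K$.

\emph{2. Test functions.} For active $j$, let $Y_j$ be the set of centers of the selected cubes in $\Delta_{j+1}$. Each such center lies within $r_j/6$ of the center of the parent. Hence $Y_j$ is $b^{-\kappa}r_j$-separated, provided that $b^{-\kappa}\leq1/6$.

Given $Q\in\Delta_k$ with $k\geq k_0$, start with the $1$-Lipschitz function $\min\{r_k,(2r_k-\dist(x,Q))_+\}$. For the active $j\in[k,k+L_k)$, in increasing order, apply Lemma \ref{l:flatten} with
\[
Y=Y_j,\qquad\rho=5r_{j+1},\qquad\sigma=\tfrac12b^{-\kappa}r_j.
\]
Call the result $\phi_Q$. Its Lipschitz constant is at most $(1-10b^{\kappa-1})^{-L_k}$, which is at most $Ck^\varepsilon$ if $b$ is large. The radii $\sigma$ used from step $j$ onward sum to less than $r_j$. Consequently $0\leq\phi_Q\leq r_k$, with $\phi_Q=r_k$ on $Q$ and $\phi_Q=0$ off $N_{3r_k}(Q)$. For the same reason, $\phi_Q$ is constant on $B(z,4r_{j+1})$ for every $z\in Y_j$ that was used. By Step 1, $\phi_Q$ is therefore constant on $B(x,r_{k+L_k})$ for every $x\in K$.

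\emph{3. The contradiction.} Let $x,y\in K$ be distinct. By bounded overlap,
\[
\Sigma_k:=k^{-2\varepsilon}\sum_{Q\in\Delta_k}|\phi_Q(x)-\phi_Q(y)|\leq C\min\{r_k,\,k^{-\varepsilon}|x-y|\},
\]
and $\Sigma_k=0$ if $|x-y|\leq r_{k+L_k}$. The generations with $r_k\leq|x-y|$ contribute at most $C|x-y|$ in total. Any other generation with $\Sigma_k\neq0$ satisfies $r_{k+L_k}<|x-y|<r_k$. If $n$ is the least of these, then they all lie in $[n,n+L_n)$, so they contribute at most $CL_nn^{-\varepsilon}|x-y|\leq C|x-y|$. Thus Lemma \ref{l:sobolev} applies to the functions $k^{-2\varepsilon}\phi_Q$ and gives
\[
\sum_{k\geq k_0}k^{-2\varepsilon}r_k\sum_{Q\in\Delta_k}\tau(Q)^{1-1/m}<\infty.
\]
On the other hand, $\tau(Q)\leq Ch(r_k)$ for all $Q\in\Delta_k$. So the inner sum is at least $c\,\tau(K)h(r_k)^{-1/m}$, and the $k$-th term of the series is at least a constant times $k^{-2\varepsilon-a/m}$. Since $2\varepsilon+a/m<1$, the series diverges. This contradiction shows that $\mu$ is purely $m$-unrectifiable.
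\end{proof}

\end{document}
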